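\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Acon}{A_{\mathrm{con}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\DynA}{\mathsf A}
\newcommand{\DynD}{\mathsf D}
\newcommand{\DynE}{\mathsf E}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sHom}{\underline{\Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
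\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Tame contraction algebras and $\T_{p,q,r}$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the contraction algebra of a crepant resolution of an isolated cDV singularity is representation-finite exactly when the singularity is simple, and tame exactly when it is of type $\T_{p,q,r}$. For flopping contractions with Gorenstein terminal sources, we list all tame contraction algebras by quivers and relations, realise each of them over a $\T_{p,q,r}$ singularity, and determine their growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f\colon X\to\Spec R$ be a complete local 3-fold flopping contraction, where $X$ has at worst Gorenstein terminal singularities. Then $R$ is an isolated compound Du Val (cDV) singularity. The \emph{contraction algebra} $\Acon$, introduced in \cite{DW16}, is a finite-dimensional symmetric algebra with one simple module for each exceptional curve. The basic algebras derived equivalent to it are obtained by iterated flops \cite{Aug20}, and it determines $R$ among singularities with a crepant resolution when $X$ is smooth \cite{JKM}. For smooth $X$ and a single curve, all contraction algebras are listed in \cite{BW26}.

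The representation type of $\Acon$ was recently studied by Wang. It is shown in \cite[Theorem~1.1]{Wang26} that $\Acon$ is wild if there are at least four curves. For fewer curves, that theorem gives a test for each marked Dynkin diagram, in terms of the loops and the multiplication modulo $\rad^3\Acon$ after suitable flops. It does not say which algebras pass the tests, whether the outcomes allowed by the tests occur, or which singularities produce them.

Some tame examples were known earlier. The cluster-tilting objects over the curve singularities $T_{p,q}$ give contraction algebras of type $c\DynA$ which are of quaternion type in the sense of \cite{Erd90}; see \cite[Section~7]{BIKR08}. Algebras of quaternion type are 2-Calabi--Yau tilted by \cite{Lad16}, and the hypersurfaces $\T_{p,q,r}$ have tame Cohen--Macaulay type by \cite{DGK03}. In dimension three, these are the isolated singularities
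\[
\T_{p,q,r}\colon\quad w^2+x^p+y^q+z^r+\kappa xyz=0,\qquad \tfrac1p+\tfrac1q+\tfrac1r\le1 .
\]
They are called \emph{parabolic} if equality holds. Otherwise they are called \emph{hyperbolic}, and one requires $\kappa\ne0$. We show that they account for all tame contraction algebras.

Our main result is the following. The algebras in the table are defined in Subsection~\ref{subsec:algebras}.

\begin{theorem}\label{thm:main}
Let $f\colon X\to\Spec R$ be as above, with $n$ exceptional curves.
\begin{enumerate}
\item \textbf{Smooth source.} If $X$ is smooth, then $\Acon$ is representation-finite if $R$ is a simple singularity, tame if $R$ is of type $\T_{p,q,r}$, and wild otherwise.

\item \textbf{Arbitrary source.} The algebra $\Acon$ is representation-finite if and only if it is isomorphic to a contraction algebra of a simple singularity. If it is representation-infinite, then it is tame if and only if it is isomorphic to a contraction algebra of a $\T_{p,q,r}$ singularity.

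\item \textbf{The list.} Up to derived equivalence, the representation-finite contraction algebras are $\C[x]/(x^k)$ and $\cB(1,k,1)$ with $k\ge1$. A basic algebra is a tame contraction algebra if and only if it is derived equivalent to one of the following, where $s,t\ge2$.
\[
\begin{array}{c|l|l|l|c}
n&\text{algebra}&\text{conditions}&\text{realised over}&\text{occurs for smooth }X\\ \hline
1&\cC(s,t)&&\T_{2,2s,2t}&\text{no}\\
1&\cL(k,0,0)&k\ge2&\T_{2k,5,5}&\text{no}\\
1&\cL(k,1,0)&k\ge2&\T_{2k,3,5}&\text{no}\\
1&\cL(k,1,1)&k\ge2&\T_{2k,3,3}&\text{yes}\\ \hline
2&\cB(s,k,t)&k\ge1&\T_{2k,2s,2t}&\text{no}\\
2&\cH(k,s,0)&k\ge1,\ k+s\ge4&\T_{2k,2s,5}&\text{no}\\
2&\cH(k,s,\lambda)&k\ge1,\ k+s\ge4&\T_{2k,2s,3}&\text{yes}\\ \hline
3&\cG(s,t,\lambda)&&\T_{2,2s,2t}&\text{yes}\\
3&\cK(k,s,t)&k\ge2&\T_{2k,2s,2t}&\text{yes}
\end{array}
\]
Here $\lambda\in\C\setminus\{0,1\}$ for $\cH(1,3,\lambda)$ and $\cG(2,2,\lambda)$, and $\lambda=1$ otherwise.

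\item \textbf{Growth.} In this table, $\cC(2,2)$ and $\cB(2,1,2)$ are domestic, and $\cH(1,3,\lambda)$ and $\cG(2,2,\lambda)$ with $\lambda\ne0,1$ are non-domestic of polynomial growth. All others have non-polynomial growth. In particular, for smooth $X$, a tame $\Acon$ has polynomial growth if and only if $R$ is parabolic.
\end{enumerate}
\end{theorem}

A $\T_{p,q,r}$ singularity is of type $c\DynA_2$, $c\DynA_3$ or $c\DynD_4$. Hence, none of the tame cases of types $\DynD_m$ $(m\ge5)$ and $\DynE$ allowed in \cite{Wang26} occurs with smooth source. The proof also shows that a tame contraction with three curves always has smooth source, and that every tame local symmetric $\C$-algebra is a contraction algebra.

The paper is organised as follows. Section~\ref{sec:prelim} states the results we use, including the reductions from \cite{Wang26} on which our argument builds. Section~\ref{sec:normal} finds a normal form for every non-wild contraction algebra. Section~\ref{sec:T} constructs minimal models of the $\T_{p,q,r}$ singularities and computes their contraction algebras. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

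\section{Preliminaries}\label{sec:prelim}
We work over $\C$, use right modules, and compose paths from left to right. Tame algebras are representation-infinite by convention. For a basic algebra $A$, we write $J=\rad A$, $P_i=e_iA$ and $S_i=P_i/P_iJ$. An \emph{arrow} $i\to j$ is an element of $e_iJe_j\setminus J^2$. Non-wildness passes to quotients and to idempotent truncations. An algebra which degenerates to a quotient of a special biserial algebra is not wild \cite{Gei95}.

If $A$ is symmetric, we denote a symmetrising form by $\sigma$. Its nondegeneracy gives, for $w\in e_iAe_j$,
\begin{equation}\label{eq:dual}
w=0\iff e_jAe_i\,w=0\iff w\,e_jAe_i=0 .
\end{equation}
Derived equivalent symmetric algebras are stably equivalent, so they have the same representation type and the same type of growth \cite{KZ00}.

\subsection{Contraction algebras}
Let $(R,\m)$ be a complete local isolated cDV singularity. By \cite[Section~4]{Wem18}, its flopping contractions correspond to the basic rigid Cohen--Macaulay (CM) modules $M=R\oplus N_1\oplus\dots\oplus N_n$. The summand $N_i$ belongs to the exceptional curve $C_i$, and deleting $N_i$ corresponds to contracting $C_i$. We put $\Lambda=\End_R(M)$ and $A=\Acon=\underline{\End}_R(M)$. The ring $R$ acts centrally on both.

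\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item The basic algebras derived equivalent to $A$ are the contraction algebras of the iterated flops of $f$ \cite[Theorem~4.12]{Aug20}. Flops preserve smoothness \cite{Kol89}.
\item The contraction algebras of the minimal models of $R$ are derived equivalent, and every contraction algebra of $R$ is an idempotent truncation of one of them \cite{Aug20}.
\item If crepant resolutions of $R$ and $R'$ have derived equivalent contraction algebras, then $R\cong R'$ \cite{JKM}.
\end{enumerate}
\end{proposition}

Suppose that $R$ is of type $c\DynA$, with equation $uv=F(x,y)$. Its flopping contractions correspond to the ordered factorisations $F=f_0\cdots f_n$ into nonunits. Flops permute the factors, and $X$ is smooth if and only if every $f_i$ is \emph{smooth}, that is, $f_i\notin(x,y)^2$; see \cite{IW18,BIKR08}. The contraction algebra is the $\C[[x,y]]$-algebra $\cA(f_0,\dots,f_n)$ with vertices $1,\dots,n$, arrows $a_i\colon i\to i+1$ and $b_i\colon i+1\to i$, and relations
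\[
f_0e_1=0,\qquad a_ib_i=f_ie_i,\qquad b_ia_i=f_ie_{i+1},\qquad f_ne_n=0.
\]
For $n=2$, its diagonal blocks are the quotients of $\C[[x,y]]$ by $(f_0,f_1f_2)$ and $(f_0f_1,f_2)$, and both off-diagonal blocks are the quotient by $(f_0,f_2)$. We write $\iota(f_i,f_j)=\dim\C[[x,y]]/(f_i,f_j)$.

In general, a sufficiently general $g\in\m$ determines a Dynkin diagram $\Delta$ and a set $\Omega$ of $n$ vertices. The surface $g=0$ in $X$ is obtained from the minimal resolution of $R/(g)$ by contracting the curves outside $\Omega$. The rank of $N_i$ is the coefficient of its vertex in the highest root. We label Dynkin diagrams as in \cite{Wang26} and put $\Gamma=A/gA$. The next statement collects \cite[Theorem~1.1, Section~4, Subsection~5.3]{Wang26} together with \cite[Propositions~6.4, 6.5, 6.9--6.11]{Wang26} and their proofs.

\begin{proposition}[\cite{Wang26}]\label{prop:Wang}
The following hold.
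\begin{enumerate}
\item $\cA(f_0,f_1,f_2)$ is non-wild if and only if, after reordering, either $\iota(f_0,f_2)=1$, or $f_1,f_2$ are smooth and tangent with $\iota(f_0,f_1)=\iota(f_0,f_2)=2$.
\item $\cA(f_0,f_1,f_2,f_3)$ is non-wild if and only if all $f_i$ are smooth and no three have a common tangent.
\end{enumerate}
Now suppose that $A$ is not wild. Then $n\le3$, and moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item Let $n=2$. After iterated flops, either $N_1,N_2$ have rank one and the quiver of $A$ has exactly one arrow in each direction between its vertices, or $(\Delta,\Omega)$ is one of
\begin{equation}\label{eq:rows}
(\DynD_m,\{1,2\}),\quad(\DynD_m,\{m-2,m-1\}),\quad(\DynE_6,\{1,3\}),\quad(\DynE_7,\{6,7\}).
\end{equation}
\item In the cases \eqref{eq:rows}, $\Omega$ consists of a leaf of $\Delta$, with module $N_2$ of rank one, and its neighbour, with module $N_1$ of rank two. The quiver of $\Gamma$ consists of $\alpha\colon1\to1$, $a\colon1\to2$ and $b\colon2\to1$. In $\Gamma$ we have $ba=0$, $\alpha a\notin\rad^3\Gamma$ and $e_2\Gamma e_2\ne\C$. In $A$ we have $\alpha^2\in J^3$ and $ge_1\in J^3$.
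\item Let $n=3$. Either $R$ is of type $c\DynA$, or $(\Delta,\Omega)=(\DynD_m,\{1,m-1,m\})$ after iterated flops. For the latter data, all $N_i$ have rank one, and the quiver of $A$ has no loops and one arrow $p_{ij}\colon i\to j$ for each $i\ne j$. Moreover, $p_{il}p_{lj}\in J^3$ for $\{i,j,l\}=\{1,2,3\}$.
\end{enumerate}
\end{proposition}

\subsection{The algebras in the list}\label{subsec:algebras}
The local algebras are $\cC(s,t)=\C[x,y]/(xy,x^s-y^t)$ and the algebra $\cL(k,\varepsilon,\varepsilon')$ of dimension $4k$ with generators $u,v$ and relations
\[
u^2=\varepsilon(vu)^{k-1}v,\quad v^2=\varepsilon'(uv)^{k-1}u,\quad (uv)^k=(vu)^k,\quad (uv)^ku=(vu)^kv=0.
\]
The two-point algebras are defined on the quiver
\[
\xymatrix@C=3em{1\ar@(ul,dl)[]_{\alpha}\ar@<0.5ex>[r]^{a}&2\ar@(ur,dr)[]^{\eta}\ar@<0.5ex>[l]^{b}}
\]
in which a loop may be redundant for small parameters. For $s,k,t\ge1$, the algebra $\cB(s,k,t)$ has the relations
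\[
\alpha a=a\eta=\eta b=b\alpha=0,\qquad\alpha^s=(ab)^k,\qquad\eta^t=(ba)^k.
\]
It is the Brauer graph algebra of a line with two edges and multiplicities $s,k,t$. With $\xi=b\alpha a$, the algebra $\cH(k,s,\lambda)$ has the relations
\begin{equation}\label{eq:H}
\begin{gathered}
ba=c_1\eta^{s-1},\qquad a\eta=c_2\,\alpha a\xi^{k-1},\qquad \eta b=c_2\,\xi^{k-1}b\alpha,\\
\alpha^2=\lambda\, a\xi^{k-1}b,\qquad\alpha^2a=b\alpha^2=0,
\end{gathered}
\end{equation}
where $c_1=c_2=1$. Rescaling $\alpha,a,\eta$ by $\rho,\pi,\nu\in\C^\times$ multiplies $(c_1,c_2,\lambda)$ by
\begin{equation}\label{eq:scale}
(\pi\nu^{1-s},\ \rho^{-k}\pi^{1-k}\nu,\ \rho^{3-k}\pi^{-k}).
\end{equation}
The matrix of exponents has determinant $3k+3s-4ks$, which in our range vanishes only for $(k,s)=(1,3)$. In all other cases, any $c_1,c_2\ne0$ and any $\lambda$ can be rescaled to $c_1=c_2=1$ and $\lambda\in\{0,1\}$.

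The three-point algebras are $\cG(s,t,\lambda)=\cA(x-y^{s-1},x,y,y-\lambda x^{t-1})$ and, for $m_1,m_2,m_3\ge2$, the algebra $\cK(m_1,m_2,m_3)$ with arrows $p_{ij}\colon i\to j$ for $i\ne j$ and relations
\[
p_{il}p_{lj}=(p_{ij}p_{ji})^{m_l-1}p_{ij},\qquad p_{ij}p_{ji}p_{il}=p_{il}p_{lj}p_{jl}=0\qquad(\{i,j,l\}=\{1,2,3\}).
\]

The algebras $\cH$ and $\cK$ appear in \cite{Erd90,Hol99} in the families $SD(2\mathcal B)_2$, $Q(2\mathcal B)_1$, $Q(2\mathcal A)$ and $Q(3\mathcal K)$. Like $\cB$, they are symmetric. The socles of their indecomposable projectives are spanned by $(ab)^k,(ba)^k$ for $\cB$, by $(ab\alpha)^k,\eta^s$ for $\cH$, and by $(p_{ij}p_{ji})^{m_l}$ for $\cK$. Hence, a surjection from one of these algebras is an isomorphism as soon as it kills none of these elements. We also record
\begin{equation}\label{eq:dims}
\begin{gathered}
\dim e_1\cH e_1=4k,\qquad\dim e_2\cH e_2=k+s,\qquad\dim\cH/\cH e_1\cH=s-1,\\
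\dim e_i\cK e_i=m_j+m_l,\qquad\dim e_i\cK e_j=m_l.
\end{gathered}
\end{equation}

\subsection{The singularities $\T_{2,q,r}$}\label{subsec:T2}
We use the following facts from Arnold's classification \cite{AGV85}; see also \cite[Section~1]{BIKR08}. A hyperbolic $\T_{p,q,r}$ singularity does not depend on $\kappa$ up to isomorphism. The singularity $\T_{2,q,r}$ has an equation $uv=F(x,y)$. If $\{q,r\}=\{3,6\}$, then $F$ has three smooth branches with pairwise intersection number two. If $q=r=4$, then $F$ is a product of four distinct linear forms. Otherwise,
\begin{equation}\label{eq:curve}
F=(x^{q-2}-y^2)(x^2-y^{r-2}).
\end{equation}
Conversely, $uv=F'$ is of type $\T_{2,q,r}$ whenever $F'$ is equisingular to such an $F$.

\subsection{Periodic simple modules}
The next two lemmas show how smoothness of $X$ constrains the relations of $A$. The first is well known, and we include a proof. Part (1) of the second is a form of the Triangle Lemma in \cite{EHS23}. We write $\Omega_A$ for the syzygy functor of $A$.

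\begin{lemma}\label{lem:period}
If $X$ is smooth along $C_i$, then $\Omega_A^4S_i\cong S_i$ in the stable category of $A$. If $A$ has no loop at $i$, then $X$ is smooth along $C_i$.
\end{lemma}
\begin{proof}
The derived equivalence between $X$ and $\Lambda$ in \cite{VdB04} identifies $\mathcal O_{C_i}(-1)$ with $S_i$. Since $C_i$ is a smooth curve, $X$ is smooth along $C_i$ if and only if $S_i$ has finite projective dimension over $\Lambda$. If there is no loop at $i$, then $S_i=\Lambda/\Lambda(1-e_i)\Lambda$. As mutation is an involution \cite[Theorem~1.25]{IW14}, the two exchange sequences at $N_i$ give a finite projective resolution of this module.

Suppose that $X$ is smooth along $C_i$. The algebra $\Lambda$ is CM over $R$ and $\Lambda\cong\Hom_R(\Lambda,R)$, so $\Ext^j_\Lambda(S_i,\Lambda)\cong\Ext^j_R(S_i,R)$. Thus the minimal resolution of $S_i$ has length three and ends in $e_i\Lambda$. It is therefore induced by exact sequences
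\[
0\to N_i\to U\to K\to0,\qquad 0\to K\to V\to N_i\to0
\]
with $U,V\in\operatorname{add}M$, $K$ a CM module, and $\Ext^1_R(M,K)\cong S_i$. The shift of $\underline{\operatorname{CM}}\,R$ has order two and $M$ is rigid. Hence, $\sHom_R(M,-)$ gives an exact sequence
\[
0\to S_i\to P_i\to\sHom_R(M,U)\to\sHom_R(M,V)\to P_i\to S_i\to0
\]
whose four middle terms are projective over $A$.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $A$ be symmetric, and let $S_i$ be non-projective with $\Omega_A^4S_i\cong S_i$.
\begin{enumerate}
\item The number of minimal relations from $i$ to $l$ equals the number of arrows from $l$ to $i$ in the quiver of $A$.
\item There are no arrows $\beta\colon i\to j$, $\gamma\colon j\to l$, $\delta\colon l\to i$ with $\beta\gamma=\gamma\delta=\delta\beta=0$ and $\beta\notin\soc A$. The three arrows need not be distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
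By Auslander--Reiten duality, $\Ext^2_A(S_i,S_l)$ is dual to $\sHom_A(S_l,\Omega_A^3S_i)\cong\Ext^1_A(S_l,S_i)$. This proves (1).

For (2), let $P^\bullet$ be a minimal projective resolution of $S_i$. We may write $P^1=P_j\oplus P'$ with $e_j\mapsto\beta$. The element $(\gamma,0)$ lies in $\Omega_A^2S_i$ but not in $P^1J^2$, so it belongs to a minimal generating set of $\Omega_A^2S_i$. We may therefore write $P^2=P_l\oplus P''$ with $e_l\mapsto(\gamma,0)$. In the same way, $(\delta,0)$ belongs to a minimal generating set of $\Omega_A^3S_i\cong P_i/\soc P_i$. Hence, $\delta A\cong P_i/\soc P_i$, and $\delta\beta=0$ forces $\beta\in\soc A$.
\end{proof}

\subsection{Main strategy}
The proof has three steps.
\begin{itemize}
\item \textbf{Step 1: find normal forms.} In the non-wild cases with several curves, the $N_i$ have rank at most two. This provides enough central elements to determine all relations of $A$ from \eqref{eq:dual} and Lemma~\ref{lem:triangle}.
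\item \textbf{Step 2: realise them.} We write $\T_{p,q,r}$ as the double cover branched along the discriminant of a ternary quadratic form, and obtain a minimal model from the Clifford algebra.
\item \textbf{Step 3: recover the singularity.} For smooth $X$, we compare Steps 1 and 2 by Proposition~\ref{prop:known}(3).
\end{itemize}

\section{Normal forms of non-wild contraction algebras}\label{sec:normal}
In this section, $A$ is a contraction algebra which is not wild.

\subsection{One exceptional curve}
This case follows from the classification of tame local symmetric algebras in \cite[Theorem~III.1]{Erd90}. In characteristic zero, it gives the following.

\begin{proposition}\label{prop:one}
A non-wild local symmetric $\C$-algebra is isomorphic to $\C[x]/(x^k)$ with $k\ge1$, to $\cC(s,t)$ with $s,t\ge2$, or to one of $\cL(k,0,0)$, $\cL(k,1,0)$, $\cL(k,1,1)$ with $k\ge2$.
\end{proposition}

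\subsection{Two exceptional curves}
We begin with the first alternative of Proposition~\ref{prop:Wang}(3), which we treat for all Dynkin types at once.

\begin{lemma}\label{lem:rank-one}
Suppose that $N_1,N_2$ have rank one, and that the quiver of $A$ has exactly one arrow $a\colon1\to2$ and one arrow $b\colon2\to1$. Then, $A$ is isomorphic to some $\cB(s,k,t)$ or to a contraction algebra of type $c\DynA$.
\end{lemma}
\begin{proof}
Each vertex has at most one loop, since otherwise the separated quiver of $A/J^2$ is wild. As $\End_R(N_i)=R$, the ring $Z_i=e_iAe_i$ is a Gorenstein quotient of $R$. Moreover, $e_1Ae_2=Ra$ and $e_2Ae_1=Rb$. Maps between rank one modules are multiplications by fractions, so there is $c\in\m$ with $ab=ce_1$ and $ba=ce_2$.

By \eqref{eq:dual}, the elements $a$, $b$, $ce_1$, $ce_2$ have the same annihilator in $R$. Let $E$ be the quotient of $R$ by this ideal. Then $A$ is determined by the surjections $Z_i\to E$ and the elements $ce_i$. We have $\dim Z_i=\dim E+\dim Z_i/cZ_i$, and $Z_i/cZ_i$ is uniserial because it is generated by the loop at $i$.

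\emph{Case 1: $E/cE=\C$.} Then $E=\C[c]/(c^k)$ for some $k\ge1$. After subtracting a polynomial in $c$ from each loop, we may assume that the loops vanish in $E$. Their products with $a$ and $b$ are then zero. The element $c^ke_i$ is nonzero and spans $\soc Z_i$. The last nonzero power of a loop at $i$ also lies in $\soc Z_i$. Rescaling the loops gives $A\cong\cB(s,k,t)$, where $s$ or $t$ equals $1$ if the corresponding loop is absent.

\emph{Case 2: $E/cE\ne\C$.} Choose $y\in\m$ which generates the maximal ideal of $E/cE$. Then $\alpha=ye_1$ and $\eta=ye_2$ are the loops, and $\alpha a\notin J^3$. If both $Z_i$ had embedding dimension two, the quotient of $A/J^3$ by $\alpha^2,\eta^2,b\alpha$ would have the basis $e_1,e_2,\alpha,\eta,a,b,ab,ba,\alpha a$ and the relations
\[
\alpha a=a\eta,\qquad\alpha^2=\eta^2=b\alpha=\eta b=aba=bab=0.
\]
This is the wild algebra $W_{32}$ of \cite[Table~W]{Han02}. We may therefore assume that $y$ generates $Z_2$. Then $E=\C[y]/(y^d)$ with $d\ge2$, $ce_2=\varphi_2(y)e_2$ with $\varphi_2\in(y^2)$, and $Z_2=\C[[y]]/(y^d\varphi_2)$.

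If $y$ also generates $Z_1$, write $ce_1=\varphi_1(y)e_1$. Then $Z_1=\C[[y]]/(y^d\varphi_1)$ and $\varphi_1\equiv\varphi_2\pmod{y^d}$. Comparing the data which determine the algebras, we obtain
\[
A\cong\cA\bigl(x,\ \varphi_1+x(\varphi_2-\varphi_1)/y^d,\ x-y^d\bigr).
\]

Otherwise, regard $Z_1,Z_2,E$ as quotients of $\C[[x,y]]$ through $x\mapsto c$, and put $h=x-\varphi_2(y)$. The ideals of $E$ and $Z_2$ are $I=(h,y^d)$ and $(h,xy^d)$. The ideal $I_1$ of $Z_1$ satisfies $I_1\subseteq(x,y)^2$ and $I_1\cap(x)=xI$. Its image in $\C[[y]]$ is principal, so $I_1=(f_0)+xI$ for some $f_0=uh+vy^d$. The module $I/I_1$ is the annihilator of $c$ in $Z_1$. It is dual to $Z_1/cZ_1$, and hence cyclic. Therefore $f_0\notin(x,y)I$, so $u$ or $v$ is a unit. Since $f_0\in(x,y)^2$, it is $v$. The three ideals are now $(f_0,h)$, $(f_0x,h)$ and $(f_0,xh)$, and thus $A\cong\cA(f_0,x,h)$.

In both cases, the three ideals have finite colength. Adding general terms of high order to the factors makes their product reduced and does not change the algebra.
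\end{proof}

\begin{proposition}\label{prop:rank-one}
Under the assumptions of Lemma~\ref{lem:rank-one}, $A$ is derived equivalent to some $\cB(1,k,1)$, or to an algebra $\cB(s,k,t)$, $\cH(1,s,0)$ or $\cH(1,s,\lambda)$ in the table.
\end{proposition}
\begin{proof}
We have $\cB(s,k,t)\cong\cB(t,k,s)$. The presentations also give
\begin{equation}\label{eq:B}
\cB(s,k,1)\cong\cA(x^k-y^s,x,y),\qquad\cB(s,1,k)\cong\cA(x,x^k-y^s,y),
\end{equation}
and these two algebras are related by a flop. This proves the claim for all $\cB(s,k,t)$.

Now let $A=\cA(f_0,f_1,f_2)$, ordered as in Proposition~\ref{prop:Wang}(1). If $\iota(f_0,f_2)=1$, then Case~1 above applies. Otherwise, after changing coordinates and multiplying the factors by units, we have
\[
f_1=x,\qquad f_2=x-y^{s-1}\quad(s\ge3),\qquad f_0\equiv y^2-\lambda x-\kappa xy\pmod{x^2}.
\]
Here $\iota(f_0,f_2)=2$ means $(f_0,f_2)=(x,y^2)$, and it forces $\lambda\ne1$ if $s=3$. Thus $x$ and $y^2$ annihilate $a$ and $b$, and $x^2e_1=xab=0$. The elements $\alpha=(y-\kappa x/2)e_1$ and $\eta=ye_2$ generate $A$ together with $a,b$, and they satisfy \eqref{eq:H} with $k=c_1=c_2=1$. Since $ab\alpha=xye_1$ and $\eta^s=xye_2$ are nonzero, we obtain $A\cong\cH(1,s,\lambda)$. For $s>3$, we normalise $\lambda$ by \eqref{eq:scale}.
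\end{proof}

We now turn to the second alternative.

\begin{proposition}\label{prop:rank-two}
If $(\Delta,\Omega)$ is one of \eqref{eq:rows}, then $A\cong\cH(k,s,\lambda)$ with $k,s\ge2$ and $\lambda\in\{0,1\}$. The vertex $1$ corresponds to the module of rank two.
\end{proposition}
\begin{proof}
We use Proposition~\ref{prop:Wang}(4) and lift $\alpha,a,b$ to $\Lambda$. The algebra $A$ is generated by $\alpha,a,b,ge_2$ and the idempotents. The only neighbour of the leaf belongs to $\Omega$, so the Cartier divisor $g=0$ is smooth along $C_2$. Hence, $X$ is smooth along $C_2$, and Lemma~\ref{lem:triangle} applies to $S_2$.

\emph{(a) Central elements.} Let $r\in\m$. Since $\Gamma$ has no loop at $2$, the element $ra=a(re_2)$ lies in $\rad^3\Gamma$, whereas $\alpha a$ does not. It follows that $\m e_1\subseteq J^2$. We may thus subtract half of the trace from $\alpha\in\End_R(N_1)$ and assume that $\alpha$ is traceless. By the Cayley--Hamilton theorem, there are $u,v,x\in\m$ such that, in $\Lambda$,
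\[
ba=ue_2,\qquad\alpha^2=ve_1,\qquad b\alpha a=xe_2.
\]
Let $Z=e_2Ae_2$, with maximal ideal $\n$. It is a Gorenstein quotient of $R$, and we use the same letters for elements of $R$ and their images in $Z$. We have
\[
E:=e_1Ae_2=Za+Z\alpha a,\qquad E':=e_2Ae_1=Zb+Zb\alpha,\qquad E'E=(u,x).
\]
Since $u\in gZ$, we obtain $\n=(x,g)$. Moreover, $x\notin\n^2$ because $Z/gZ\ne\C$.

\emph{(b) We have $\n E=xE$.} Put $K=e_1Je_1$. The left $e_1Ae_1$-module $\n E/xE$ is generated by $ga$. As $ge_1\in J^3$, this element is a combination of paths of length at least four which end in $a$. Such a path lies in $K\n E$ if it starts with $\alpha$, since every path of length at least three from $1$ to $2$ lies in $\n E$. If it starts with $a$, it equals $ab\alpha a=xa$ or lies in $a\n^2\subseteq K\n E$. Nakayama's lemma gives the claim. Multiplying by $E'$ yields
\begin{equation}\label{eq:nu}
u\n\subseteq x\n .
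\end{equation}

\emph{(c) The ring $Z$.} Write $ga=x(ra+r'\alpha a)$ and multiply on the left by $b\alpha$. This gives $xy=0$ for $y=g-rx-r'uv$, and $\n=(x,y)$. If $\n=(x)$, we replace $y$ by $0$. Otherwise $Z$ has embedding dimension two. Let $x^k$ and $y^s$ be the last nonzero powers of $x$ and $y$. Each of them spans $\soc Z$, and $k,s\ge2$. By \eqref{eq:nu} we have $y^2u=0$. Hence, in either case,
\[
u\in xZ+\C y^{s-1},
\]
where the second summand is omitted if $y=0$.

\emph{(d) Normalising $u$ and $v$.} For $\theta\in R$, replace $\alpha$ by the traceless element $\alpha+\theta(ab-\frac u2e_1)$. This replaces $v$ by $v+\theta x+\theta^2u^2/4$ and $x$ by $x+\theta u^2/2$. In $Z$, we have $u^2=x\zeta$ with $\zeta\in\n$ by \eqref{eq:nu}, and $v\equiv xv_1\pmod{yZ}$ for some $v_1$. Hensel's lemma gives $\theta$ with $v_1+\theta+\zeta\theta^2/4=0$ in $Z$. We may therefore assume $v\in yZ$.

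Next, write $u=\theta'x+c_1y^{s-1}$ with $c_1\in\C$, and replace $a$ by $a-\theta'\alpha a$. This fixes $v$, replaces $u$ by $c_1y^{s-1}$, and replaces $x$ by $x-\theta'uv$. Both substitutions change the arrows by elements of $J^2$. By \eqref{eq:nu}, they change $x$ by a unit of $Z$, so (b) and (c) remain valid.

If $y=0$, then $ba=0$ and there is no loop at $2$, contrary to Lemma~\ref{lem:triangle}(1). Hence, $y\ne0$.

\emph{(e) The mixed relations.} In $Z$ we now have $xu=xv=0$, $yu=c_2x^k$ and $vu=c_3x^k$ with $c_2,c_3\in\C$. Here $c_2=0$ if and only if $c_1=0$. By \eqref{eq:dual}, the map $E\to Z^2$, $w\mapsto(bw,b\alpha w)$, is injective. It sends $a$ to $(u,x)$ and $\alpha a$ to $(x,uv)$. Therefore,
\[
x^kE=0,\qquad ya=c_2x^{k-1}\alpha a,\qquad va=c_3x^{k-1}\alpha a.
\]
The same argument gives $x^kE'=0$, $yb=c_2x^{k-1}b\alpha$ and $vb=c_3x^{k-1}b\alpha$. Put $\eta=ye_2$. If $c_1=0$, then $e_2J^2e_2=\n^2+xZ$, so $\eta$ is an arrow and $ba=a\eta=\eta b=0$. This contradicts Lemma~\ref{lem:triangle}(2). Thus, $c_1,c_2\ne0$.

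We replace $\alpha$ by $\alpha-\frac{c_3}2x^{k-1}e_1$. Since $2k-2\ge k$, this does not change $b\alpha a$, $x^{k-1}\alpha a$ or $x^{k-1}b\alpha$, and it gives $\alpha^2a=b\alpha^2=0$.

\emph{(f) The square of $\alpha$.} The ideal $L=\{w\in e_1Ae_1\mid wE=0\}$ is the orthogonal complement of $EE'$ in $e_1Ae_1$. Since $\alpha^2\in J^3$, we have $e_1Ae_1/EE'=\C[\alpha]/(\alpha^2)$, so $\dim L=2$. The element $w=x^{k-1}ab$ belongs to $L$ and satisfies $bw=0$ and $w^2=0$. Moreover,
\[
\sigma(w\alpha)=\sigma(\alpha w)=\sigma(x^ke_2)\ne0 .
\]
Hence, $w\alpha=\alpha w$ spans the socle of $e_1Ae_1$, and $L=\C w+\C w\alpha$. As $\alpha^2\in L$, we can write $\alpha^2=\lambda w+\mu w\alpha$. Replacing $\alpha$ by $\alpha-\mu w/2$ gives $\alpha^2=\lambda w$ and changes neither $\alpha a$ nor $b\alpha$.

The generators $\alpha,a,b,\eta$ now satisfy \eqref{eq:H}, and $(ab\alpha)^k=w\alpha$ and $\eta^s$ are nonzero. We conclude by \eqref{eq:scale}.
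\end{proof}

\subsection{Three exceptional curves}

\begin{proposition}\label{prop:three}
Let $n=3$. Then $X$ is smooth. If $R$ is of type $c\DynA$, then $A$ is derived equivalent to an algebra $\cG(s,t,\lambda)$ in the table. If $(\Delta,\Omega)=(\DynD_m,\{1,m-1,m\})$, then $A\cong\cK(m_1,m_2,m_3)$ with all $m_i\ge2$.
\end{proposition}
\begin{proof}
In type $c\DynA$, Proposition~\ref{prop:Wang}(2) shows that $X$ is smooth. By Subsection~\ref{subsec:T2}, $R$ has an equation $uv=(x-y^{s-1})xy(y-\lambda x^{t-1})$ with $s,t,\lambda$ as in the table. This proves the claim in that case.

In the other case, we use Proposition~\ref{prop:Wang}(5). There are no loops, so $X$ is smooth by Lemma~\ref{lem:period}. Throughout, $\{i,j,l\}=\{1,2,3\}$. Since the modules have rank one, there is $x_l\in\m$ with $p_{ij}p_{ji}=x_le_i$ and $p_{ji}p_{ij}=x_le_j$. As $p_{il}p_{lj}\in J^3$, the algebra $A$ is spanned by paths which visit at most two vertices. Hence, $e_iAe_j=\C[x_l]p_{ij}$. Let $m_l=\dim e_iAe_j=\dim e_jAe_i$, and write
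\[
p_{il}p_{lj}=\varphi_{ij}p_{ij},\qquad\varphi_{ij}\in x_l\C[x_l].
\]
Then
\[
x_lp_{il}=p_{ij}p_{ji}p_{il}=\varphi_{jl}\varphi_{il}p_{il},\qquad
x_ip_{il}=p_{il}p_{lj}p_{jl}=\varphi_{ij}\varphi_{il}p_{il}.
\]
Since $\varphi_{jl}\in(x_i)$, $\varphi_{ij}\in(x_l)$ and $\varphi_{il}\in\m$, Nakayama's lemma gives $(x_i,x_l)p_{il}=0$. These are the zero relations of $\cK$. They imply $x_lp_{il}p_{lj}=0$, so $p_{il}p_{lj}=c_{ij}x_l^{m_l-1}p_{ij}$ with $c_{ij}\in\C$.

The number $\sigma_l=\sigma(x_l^{m_l}e_i)=\sigma(x_l^{m_l}e_j)$ is nonzero, because $x_l^{m_l-1}p_{ij}$ pairs nontrivially with $e_jAe_i$. Put $\theta_+=\sigma(p_{12}p_{23}p_{31})$ and $\theta_-=\sigma(p_{13}p_{32}p_{21})$. Multiplying the last relation by $p_{ji}$ gives $c_{ij}=\theta_\pm/\sigma_l$, where the sign is the orientation of $i\to l\to j$. By Lemmas~\ref{lem:period} and~\ref{lem:triangle}(2), both $\theta_+$ and $\theta_-$ are nonzero. In particular, $m_l\ge2$.

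By rescaling the arrows, we can multiply $\sigma_l$ by $\rho_l^{m_l}$, $\theta_+$ by $\pi$, and $\theta_-$ by $\rho_1\rho_2\rho_3/\pi$, for any $\rho_l,\pi\in\C^\times$. We can also rescale $\sigma$. Since $\sum1/m_l\ne2$, these operations can make all five numbers equal to $1$. Then all $c_{ij}=1$, and $A\cong\cK(m_1,m_2,m_3)$.
\end{proof}

\section{Contraction algebras of type $\T_{p,q,r}$}\label{sec:T}

\subsection{The case $p=2$}

\begin{proposition}\label{prop:realA}
The algebras $\cC(s,t)$, $\cB(s,1,t)$, $\cH(1,s,0)$, $\cH(1,s,\lambda)$ and $\cG(s,t,\lambda)$ are contraction algebras of the singularities given in the table. The last two arise from crepant resolutions. No contraction algebra of a $\T_{2,q,r}$ singularity is wild.
\end{proposition}
\begin{proof}
Let $F=(x-y^{s-1})(y-\lambda x^{t-1})$. Then $uv=xyF$ is of type $\T_{2,2s,2t}$, and $\cG(s,t,\lambda)$ belongs to one of its crepant resolutions. As $F\equiv-\lambda x^t-y^s\pmod{xy}$, we have $\cA(xy,F)\cong\cC(s,t)$ and $\cA(x,F,y)\cong\cB(s,1,t)$. The proof of Proposition~\ref{prop:rank-one} gives
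\begin{equation}\label{eq:H1}
\cH(1,s,\lambda)\cong\cA(f_0,x,x-y^{s-1}),\qquad
f_0=\begin{cases}y^2-\lambda x,&\lambda\ne0,\\ y^2-x^3,&\lambda=0.\end{cases}
\end{equation}
By Subsection~\ref{subsec:T2}, the singularity is $\T_{2,2s,3}$ for $\lambda\ne0$ and $\T_{2,2s,5}$ for $\lambda=0$.

For the last claim, it suffices by Proposition~\ref{prop:known}(2) to consider the factorisation into branches. Proposition~\ref{prop:Wang}(1) and (2) cover the parabolic cases, and also \eqref{eq:curve} when $q$ and $r$ are even. If exactly one of $q,r$ is even, the corresponding factor has two smooth branches. Each of them meets the other factor with intersection number two, so Proposition~\ref{prop:Wang}(1) applies. If both are odd, the algebra is $\C[y]/(y^4)$ or $\C[x,y]/(x^2,y^2)$.
\end{proof}

\subsection{A Clifford algebra}
The next construction is a variant of the universal flop of length two \cite{CM13} and of its algebra in \cite{Kar19}. We verify directly the properties we need.

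Fix $p_1=2k\ge4$ and $p_2,p_3\ge3$. Put $S=\C[[x_1,x_2,x_3]]$ and $I=\{i\mid p_i\text{ is even}\}$. Define
\[
t_1=-x_1^{k-1},\qquad t_i=x_i^{p_i/2-1}\quad(1\ne i\in I),\qquad
q_i=\begin{cases}t_i^2/4,&i\in I,\\x_i^{p_i-2},&i\notin I.\end{cases}
\]
Consider the quiver with vertex set $\{*\}\cup I$, loops $Y_1,Y_2,Y_3$ at $*$, and arrows $a_i\colon*\to i$ and $b_i\colon i\to*$ for $i\in I$. Let $\Lambda$ be its path algebra over $S$ modulo the relations
\begin{equation}\label{eq:Lambda}
\begin{gathered}
Y_i^2=q_ie_*,\qquad Y_iY_j+Y_jY_i=x_le_*,\\
a_ib_i=Y_i+\tfrac{t_i}2e_*,\qquad b_ia_i=t_ie_i,\qquad b_iY_ja_i=x_le_i\qquad(i\in I),
\end{gathered}
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$. We put $R=e_1\Lambda e_1$ and $A=\Lambda/\Lambda e_1\Lambda$.

\begin{lemma}\label{lem:free}
The algebra $\Lambda$ is free over $S$, and $e_*\Lambda e_*$ is the Clifford algebra defined by the first line of \eqref{eq:Lambda}. The ring $R$ is the singularity $\T_{p_1,p_2,p_3}$, which is of type $c\DynD_4$, and it acts centrally on $\Lambda$. The $R$-module $e_*\Lambda e_1$ has rank two, and $e_i\Lambda e_1$ has rank one for $i\in I$.
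\end{lemma}
\begin{proof}
The relations give $Y_ia_i=\frac{t_i}2a_i$ and $b_iY_i=\frac{t_i}2b_i$. Hence, the blocks of $\Lambda$ have the following spanning sets over $S$:
\[
\begin{array}{ll}
e_*\Lambda e_*\colon\ \text{the eight ordered monomials},\quad&
e_i\Lambda e_*\colon\ b_i,\ b_iY_j,\ b_iY_l,\ b_iY_jY_l,\\[2pt]
e_i\Lambda e_j\colon\ b_ia_j,\ b_iY_la_j,&
e_i\Lambda e_i\colon\ e_i,\ b_iY_jY_la_i,
\end{array}
\]
and similarly for $e_*\Lambda e_i$.

Let $Q$ be the fraction field of $S$, and let $C$ be the Clifford algebra over $Q$. Its centre is generated by the antisymmetrisation $w$ of $Y_1Y_2Y_3$. The square of $w$ is minus the Gram determinant, that is,
\begin{equation}\label{eq:disc}
4w^2=q_1x_1^2+q_2x_2^2+q_3x_3^2-x_1x_2x_3-4q_1q_2q_3 .
\end{equation}
The right side has order three, so $Q(w)$ is a quadratic field extension and $C$ is a quaternion algebra over it. For $i\in I$, the element $\epsilon_i=\frac12+Y_i/t_i$ is a nontrivial idempotent. Thus $C\cong M_2(Q(w))$, and $\epsilon_i$ has rank one.

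Put $\epsilon_*=1$. The assignments $a_i\mapsto t_i\epsilon_i$ and $b_i\mapsto\epsilon_i$ respect \eqref{eq:Lambda}. They define a surjection from $\Lambda\otimes_SQ$ onto the matrix algebra $(\epsilon_\mu C\epsilon_\nu)_{\mu,\nu}$, whose blocks have dimensions $8$, $4$ and $2$ over $Q$. The spanning sets are therefore bases, and the ranks are as stated.

For $W=\frac12(Y_jY_l-Y_lY_j)$ we have $Y_iW+WY_i=\pm2w$. This gives $b_iY_jY_la_i=(t_ix_i/2\pm2w)e_i$. Hence, $w$ is a central element of $\Lambda$ and $R=S[w]$. In \eqref{eq:disc}, the term $q_ix_i^2$ is a nonzero scalar multiple of $x_i^{p_i}$, and the last two terms add up to a unit times $x_1x_2x_3$. Since $\sum1/p_i<1$, the unit can be removed by multiplying the variables by units. Finally, the cubic part of \eqref{eq:disc} is reduced, so a general hyperplane section is of type $\DynD_4$.
\end{proof}

Write $x=x_1$. Passing to $A$ imposes $Y_1=\frac12x^{k-1}e_*$. For $\{i,j\}=\{2,3\}$, we obtain in $A$
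\begin{equation}\label{eq:A}
x_je_*=x^{k-1}Y_i,\qquad\text{and}\qquad x_je_i=\tfrac12x^{k-1}t_ie_i,\quad xe_i=b_iY_ja_i\quad\text{if }i\in I.
\end{equation}

\begin{lemma}\label{lem:local}
We have $e_*Ae_*\cong\cL(k,\varepsilon_2,\varepsilon_3)$, where $\varepsilon_i=1$ if $p_i=3$ and $\varepsilon_i=0$ otherwise. Moreover, $A/Ae_*A\cong\prod_{1\ne i\in I}\C[x_i]/(x_i^{p_i/2-1})$. The algebra $A$ is finite-dimensional and not wild.
\end{lemma}
\begin{proof}
The algebra $L=e_*Ae_*$ is the quotient of $e_*\Lambda e_*$ by $a_1b_1$. It is generated over $S$ by $Y_2,Y_3$ subject to
\[
Y_i^2=q_i,\qquad Y_2Y_3+Y_3Y_2=x,\qquad x^{k-1}Y_i=x_j\qquad(\{i,j\}=\{2,3\}).
\]
Since $x_j$ is central, $x_jY_j=x^{k-1}Y_2Y_3=x^{k-1}Y_3Y_2=x^k/2$. Multiplying by $Y_j$ gives $xx_i=2x_jq_j\in(x_j^2)$. On the other hand, $x_j^2=x^{2k-2}q_i\in x(xx_i)$. By Nakayama's lemma,
\begin{equation}\label{eq:van}
xx_2=xx_3=x_2^2=x_3^2=x^{k+1}=0\qquad\text{in }L.
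\end{equation}
Hence, $Y_i^2=\varepsilon_ix_i$, and $Y_i^2Y_j=Y_jY_i^2=\varepsilon_ix^{k-1}q_j=0$. It follows that $x_i=(Y_jY_i)^{k-1}Y_j$, and that the generators $u=Y_2$, $v=Y_3$ of $L$ satisfy the relations of $\cL(k,\varepsilon_2,\varepsilon_3)$. Conversely, in $\cL(k,\varepsilon_2,\varepsilon_3)$ the elements $x=uv+vu$, $x_3=(uv)^{k-1}u$ and $x_2=(vu)^{k-1}v$ are central and nilpotent, and $x_2^2=x_3^2=0$. They satisfy the relations of $L$. This gives the inverse map.

The description of $A/Ae_*A$ is read off from \eqref{eq:Lambda}. Together with \eqref{eq:van}, it shows that $A$ has finite length over $S$.

By \eqref{eq:A}, the radical of $A$ is generated by the $Y_i$ with $i\notin I$, and by $a_i$, $b_i$ and $\eta_i=x_ie_i$ with $1\ne i\in I$. Give $a_i,b_i$ weight $1$, $Y_i$ weight $2$, and $\eta_i$ weight $3$. Let $F^d$ be the span of the paths of weight at least $d$. Then $e_*Je_*\subseteq F^2$, so $xe_*\in F^4$ and $x_2e_*,x_3e_*\in F^6$. Therefore,
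\[
Y_i^2\in F^6\quad(i\notin I),\qquad b_ia_i\in F^3,\quad a_i\eta_i\in F^7,\quad\eta_ib_i\in F^7\quad(1\ne i\in I).
\]
All these products vanish in the associated graded algebra, which is thus a quotient of a special biserial algebra. As $A$ degenerates to it, $A$ is not wild.
\end{proof}

\subsection{The minimal model}

\begin{proposition}\label{prop:model}
The algebra $A$ is the contraction algebra of a minimal model $X\to\Spec R$. This model is smooth if and only if each $p_i$ is even or equal to $3$.
\end{proposition}
\begin{proof}
Put $M=\Lambda e_1$. By Lemma~\ref{lem:free}, $M$ and $\Lambda$ are CM over $R$. Since $A$ has finite length, the map $\Lambda\to\End_R(M)$ is an isomorphism on the punctured spectrum. Both sides are reflexive, so it is an isomorphism. A CM module over an isolated 3-fold singularity is rigid if its endomorphism ring is CM \cite[Lemma~2.7]{IW14}. The module $M$ is basic, since the relations \eqref{eq:Lambda} modulo $(x_1,x_2,x_3)$ are homogeneous for a positive grading of the arrows. Hence, $M$ defines a flopping contraction $X\to\Spec R$ with $|I|$ curves and contraction algebra $A$.

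Let $X_1$ correspond to the summand $R\oplus e_*\Lambda e_1$ of $M$. Then $X\to X_1$ is crepant and contracts $|I|-1$ curves. The algebra $(e_1+e_*)\Lambda(e_1+e_*)$ is presented by those relations in \eqref{eq:Lambda} which involve only the vertices $1$ and $*$, by the bases in Lemma~\ref{lem:free}. It is isomorphic to its opposite. By \cite[Corollary~5.2.5]{Kar17}, $X_1$ is the moduli space of its modules of dimension vector $(1,2)$ which are generated by a vector $z$ at the vertex $1$.

For such a module, $zb_1,zb_1Y_i$ is a basis at $*$ for $i=2$ or $i=3$. This gives two charts. In the first, the relations force $b_1=(1,0)$, $a_1=(t_1,x_3)^{\mathrm t}$ and
\[
Y_1=\begin{pmatrix}t_1/2&0\\x_3&-t_1/2\end{pmatrix},\qquad
Y_2=\begin{pmatrix}0&1\\q_2&0\end{pmatrix},\qquad
Y_3=\begin{pmatrix}\beta&\gamma\\x_1-\gamma q_2&-\beta\end{pmatrix}.
\]
The remaining relations cut out the chart in $\Spec S[\beta,\gamma]$ by
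\[
x_2=t_1\beta+\gamma x_3,\qquad q_3=\beta^2+\gamma(x_1-\gamma q_2).
\]
The exceptional curve is $x_1=x_2=x_3=\beta=0$. Along it, the first equation has differential $dx_2-\gamma\,dx_3$, while the differential of the second has $dx_1$-coefficient $\pm\gamma$. Thus the chart is smooth where $\gamma\ne0$. At the origin, we eliminate $x_2$ and use $x_1'=x_1-\gamma q_2$ as a coordinate. Up to a scalar, the equation becomes
\[
\gamma x_1'=x_3^{p_3-2}-\beta^2 .
\]
The second chart adds one point of the exceptional curve, with the same equation for $p_2$.

Such a point is smooth if $p_i=3$, and it is singular and factorial if $p_i\ge5$ is odd. If $p_i$ is even, every nontrivial crepant partial resolution of the point is smooth and has one exceptional curve. As $X\to X_1$ contracts $|I|-1$ curves, it resolves all points with $p_i$ even. Hence, $X$ is locally factorial, and it is smooth precisely under the stated condition.
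\end{proof}

\begin{proposition}\label{prop:realD}
Let $p_2=2s$. Then, $A\cong\cH(k,s,1)$ if $p_3=3$, and $A\cong\cH(k,s,0)$ if $p_3\ge5$ is odd. If $p_3=2t$, then $\cK(k,s,t)$ is the contraction algebra of a flop of $X$, and $\cB(s,k,t)$ is also a contraction algebra of $R$.
\end{proposition}
\begin{proof}
For $1\ne i\in I$, consider the truncation $A_i=(e_*+e_i)A(e_*+e_i)$. It is a non-wild contraction algebra with surface data $(\DynD_4,\{1,2\})$, by the ranks in Lemma~\ref{lem:free}. Proposition~\ref{prop:rank-two} applies, and comparing Lemma~\ref{lem:local} with \eqref{eq:dims} gives
\begin{equation}\label{eq:Ai}
A_i\cong\cH(k,p_i/2,\lambda),\qquad\lambda\in\{0,1\}.
\end{equation}

Let $p_3$ be odd, so that $A=A_2$. If $p_3=3$, then $X$ is smooth and all simple modules are fixed by $\Omega_A^4$. Lemma~\ref{lem:triangle}(2) excludes $\alpha^2=0$, so $\lambda=1$. If $p_3\ge5$, then the arrow $Y_3$ has square zero. By the same lemma, $S_*$ is not fixed by $\Omega_A^4$. The previous case now shows $A\not\cong\cH(k,s,1)$, so $\lambda=0$.

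Let $p_3=2t$. By \eqref{eq:Ai}, $\dim e_2Ae_2=k+s$ and $\dim e_3Ae_3=k+t$. The $S$-module $e_2Ae_3$ is generated by $b_2a_3$. On this module, \eqref{eq:A} gives $x_3\in(xx_2)$ and $x_2\in(xx_3)$, so $x_2$ and $x_3$ act as zero. So does $x^k$, since $x^ke_*=2x_3Y_3$. On the other hand, \eqref{eq:van} gives
\[
x^{k-1}a_2b_2a_3b_3=x^{k-1}Y_2Y_3=(Y_2Y_3)^k\ne0 .
\]
Hence, $\dim e_2Ae_3=k$.

We now flop the curve belonging to $*$. This does not change the three spaces just computed. By the mutation rule in \cite[Subsection~5.1]{Wang26}, the new set $\Omega$ consists of the three leaves of $\DynD_4$. Proposition~\ref{prop:three} identifies the new algebra with some $\cK(m_1,m_2,m_3)$, and \eqref{eq:dims} gives $(m_1,m_2,m_3)=(k,t,s)$. This algebra is isomorphic to $\cK(k,s,t)$. Its truncation at the vertices $2,3$ is $\cB(s,k,t)$, with $a=p_{23}$, $b=p_{32}$, $\alpha=p_{21}p_{12}$ and $\eta=p_{31}p_{13}$.
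\end{proof}

\subsection{Summary}

\begin{proposition}\label{prop:summary}
Every algebra in the table is a contraction algebra of the singularity listed with it, and those marked ``yes'' arise from crepant resolutions. No contraction algebra of a $\T_{p,q,r}$ singularity is wild.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lem:local} and Propositions~\ref{prop:realA}, \ref{prop:model} and~\ref{prop:realD}. Together with Proposition~\ref{prop:known}(2), these also give the second claim if one of $p,q,r$ is even.

Suppose that $p,q,r$ are odd. The monodromy of $x^p+y^q+z^r+\kappa xyz$ has characteristic polynomial $(\tau^p-1)(\tau^q-1)(\tau^r-1)/(\tau-1)$; see \cite{Gab74}. Adding $w^2$ changes the sign of the monodromy, so $1$ is not an eigenvalue for the 3-fold. Its link is therefore a rational homology sphere. The class group of a rational isolated 3-fold singularity is the second integral cohomology group of its link \cite[Satz~6.1]{Fle81}. Thus $R$ is $\mathbb Q$-factorial and has no flopping contraction.
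\end{proof}

\section{Representation type and growth}\label{sec:proof}

\subsection{Representation type}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)--(3)}]
By Proposition~\ref{prop:Wang} and Section~\ref{sec:normal}, a non-wild contraction algebra is derived equivalent to $\C[x]/(x^k)$, to $\cB(1,k,1)$, or to an algebra in the table. The first two are Nakayama algebras. They are isomorphic to $\cA(x,x-y^k)$ and $\cA(x^k-y,x,y)$, and so belong to crepant resolutions of the simple singularities $\DynA_{2k-1}$ and $\DynD_{2k+2}$.

The algebras in the table are non-wild contraction algebras by Proposition~\ref{prop:summary}. Each of them has either a local idempotent truncation with two loops, or the quiver displayed in Subsection~\ref{subsec:algebras} with both loops present. In either case a Euclidean separated quiver occurs, so these algebras are tame. With Proposition~\ref{prop:known}(1), this proves (3) apart from the entries ``no''.

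If an algebra is derived equivalent to the contraction algebra of a crepant resolution, then it is itself such an algebra by Proposition~\ref{prop:known}(1). Lemma~\ref{lem:triangle} then applies at every vertex. This excludes the following algebras.
\begin{itemize}
\item $\cC(s,t)$ has three minimal relations and two arrows.
\item $\cB(s,k,t)$ with $s,t\ge2$ has the two minimal relations $\alpha a$ and $a\eta$ from $1$ to $2$, and only one arrow from $2$ to $1$.
\item $\cL(k,\varepsilon,0)$ and $\cH(k,s,0)$ have a loop of square zero.
\end{itemize}
This completes (3).

For any contraction algebra, every $A$-module has the form $\sHom_R(M,U)$, where $U$ is the cone of a map in $\operatorname{add}M$; this follows from rigidity of $M$. If $R$ is simple, it has finitely many indecomposable CM modules \cite{Kno87}, and so $A$ is representation-finite. Part (2) now follows from (3) and Propositions~\ref{prop:known}(1) and~\ref{prop:summary}.

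Finally, let $X$ be smooth. If $A$ is representation-finite, it is derived equivalent to the contraction algebra of a crepant resolution of a simple singularity. If $A$ is tame, it is derived equivalent to an algebra marked ``yes'', which belongs to a crepant resolution of a $\T_{p,q,r}$ singularity. In both cases, Proposition~\ref{prop:known}(3) shows that $R$ is isomorphic to that singularity. Conversely, a simple $R$ gives a representation-finite $A$. If $R$ is of type $\T_{p,q,r}$, then $A$ is not wild, and it is not representation-finite because $R$ is not simple. This proves (1).
\end{proof}

\subsection{Growth}
A tame algebra is \emph{domestic} if the number of one-parameter families needed in dimension $d$ is bounded. It has \emph{polynomial growth} if this number is bounded by a power of $d$. A polynomial bound passes to quotients and to idempotent truncations.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(4)}]
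The algebras $\cC(s,t)$ and $\cB(s,k,t)$ are Brauer graph algebras of trees. A representation-infinite algebra of this kind is domestic if two multiplicities equal $2$ and the others equal $1$, and has non-polynomial growth otherwise \cite{BoS03,ES92}. This settles these two families. It also settles $\cK(k,s,t)$, which has the truncation $\cB(s,k,t)$, and $\cG(s,t,1)$ with $(s,t)\ne(2,2)$, which has the truncation $\cC(s,t)$ after iterated flops.

Each $\cL(k,\varepsilon,\varepsilon')$ has the string algebra $\C\langle u,v\rangle/(u^2,v^2,uvu,vuv)$ as a quotient. Its bands $uv^{-1}$ and $uvu^{-1}v^{-1}$ can be concatenated in any order, so its growth is non-polynomial. The same holds for $\cH(k,s,\lambda)$ with $k\ge2$, which has some $\cL(k,\varepsilon,\varepsilon')$ as a truncation by Lemma~\ref{lem:local} and Proposition~\ref{prop:realD}.

Consider $\cH(1,s,\lambda)$ with $s\ge4$ or $\lambda=0$. By \eqref{eq:H1}, it is derived equivalent to $\cA(x,f_0,x-y^{s-1})$. Put $\alpha=ye_1$ and $\eta=ye_2$ in the latter algebra. Its quotient by the cube of the radical has dimension ten, with relations
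\[
ab=\alpha^2,\qquad ba=\eta^2,\qquad\alpha a=a\eta,\qquad b\alpha=\eta b .
\]
This is the skew group algebra of $D=\C[y,z]/\bigl((y^2-z^2)+(y,z)^3\bigr)$ for the involution $z\mapsto-z$. It is separably equivalent to $D$, and so has the same type of growth \cite{Pea17}. Now $D\cong\C[u,v]/(uv,u^3,v^3)$ is a string algebra whose bands $uv^{-1}$ and $u^2v^{-1}$ can be concatenated in any order. Hence, the growth is non-polynomial.

The remaining algebras are $\cG(2,2,\lambda)$ and $\cH(1,3,\lambda)$ with $\lambda\ne0,1$. They are the weakly symmetric algebras of tubular type $(2,2,2,2)$ in \cite{BiS03}; see also \cite[Section~7]{BIKR08}. They are non-domestic of polynomial growth by \cite{Sko89}. Among the algebras marked ``yes'', they are exactly those whose singularity is parabolic.
\end{proof}

\end{document}
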